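# A short proof of the posterior contraction rate for k-monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ghosal proved that a Dirichlet process mixture posterior contracts around a $k$-monotone density at the Hellinger rate $(n/\log n)^{-k/(2k+1)}$. We give a short, self-contained proof under weaker hypotheses. The main step bounds the density of the posterior with respect to the prior by an explicit function that does not depend on the data. The proof uses no tests, sieves, entropy bounds, Kullback–Leibler neighbourhoods or spline theory. Apart from elementary inequalities, it needs only the moment formula for the Dirichlet distribution and Carathéodory's theorem. The same argument covers finite mixture priors and unknown $k$.

## 1. The theorem

Fix an integer $k\ge1$. For $0<\theta\le1$, let

$$\psi_k(y,\theta)=\frac k\theta\Big(1-\frac y\theta\Big)^{k-1}\mathbf 1\{y<\theta\},\qquad 0<y<1 .$$

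This is a probability density in $y$. For a probability vector $\beta=(\beta_0,\dots,\beta_k)$ and a probability measure $Q$ on $(0,1]$, put

$$g_{\beta,Q}(y)=\sum_{j=0}^{k-1}\beta_j\psi_{j+1}(y,1)+\beta_k\int\psi_k(y,\theta)\,dQ(\theta).$$

This is the mixture form of a $k$-monotone density on $(0,1)$, and the theorem of Wang and Ghosal [1] is stated for a true density of this form. Note that $g_{\beta,Q}\ge\beta_0$.

Under the prior $\Pi$, the vector $\beta$ has a Dirichlet distribution with positive parameters $a_0,\dots,a_k$. Independently, $Q$ is a Dirichlet process with precision $a>0$ and centre measure $H$ on $(0,1)$. We assume condition (C2) of [1]: for some $c_0,\tau>0$,

$$H((u,v))\ge c_0(v-u)^\tau\qquad\text{for all }(u,v)\subset(0,1). \tag{C2}$$

The data $X=(X_1,\dots,X_n)$ are i.i.d. with density $g_0$, and $E_0$ denotes expectation under their law. Throughout, $n\ge3$, and

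$$h(f,g)=\|\sqrt f-\sqrt g\|_2,\qquad \epsilon_n=(n/\log n)^{-k/(2k+1)}.$$

**Theorem 1.** *Assume (C2). Let $g_0=g_{\beta^0,Q_0}$ satisfy $\beta^0_0>0$ and $g_0\le B<\infty$. There is a constant $M$, depending only on $k$, $B$, $\beta^0_0$ and the prior, such that for all $n\ge3$,*

$$E_0\,\Pi\big(h(g,g_0)\ge M\epsilon_n\mid X\big)\le\frac{2B+2}{n}.$$

### Previous results

The main theorem of Wang and Ghosal [1, Theorem 3.1] states that this expectation tends to zero when $M$ is replaced by any $M_n\to\infty$. Besides (C2) and $\beta_0^0>0$, it makes two assumptions:

- Condition (C1): $H$ has a density that is $O(\theta^{t_1})$ near zero, for some $t_1>0$.
- The derivative $g_0^{(k-1)}(0+)$ is finite.

The second assumption implies that $g_0$ is bounded. Indeed, $|g_0^{(k-1)}|$ is nonincreasing, hence bounded, and one integrates $k-1$ times. So Theorem 1 contains their theorem.

For $k=1$ the rate is due to Salomond [2], who also treats densities that are not bounded below. For general $k$, the only proof we know is that of [1]. It rests on four groups of results:

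1. the general contraction theorem based on tests [3, 4];
2. the shape-preserving spline approximation theorem of Kopotun and Shadrin [5], whose proof has to be adapted, together with free-knot approximation rates [6];
3. the bracketing entropy bound of Gao and Wellner [7], applied to two pieces of a sieve;
4. Dirichlet small-ball estimates and comparisons between Hellinger and Kullback–Leibler divergences [4].

### What is new

Our proof uses none of these results. Its centre is one deterministic inequality, Lemma 3: the likelihood of *every* $g_{\beta,Q}$ is at most an explicit factor $D(Q)$ times the marginal likelihood. At a finite mixture close to $g_0$, this inequality controls the denominator in Bayes' formula. At all other parameter values, it controls the numerator.

The proof also removes (C1), gives a finite-sample bound with a fixed $M$, and replaces the derivative condition by boundedness. The last change is a strict weakening for $k\ge2$, as the example $\beta^0_k>0$, $dQ_0=\frac32\theta^{1/2}d\theta$ shows.

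Several ideas are borrowed. Fractional powers of the likelihood ratio were used in place of tests by Walker and Hjort [8] and Zhang [9]; see also [10, 11]. Lemma 2 is a variant of the coding bound of Krichevsky and Trofimov [12] and of its versions for sparse alphabets [13]. Lemma 4 uses moment matching, as in Ghosal and van der Vaart [14], in the local form used by Jiang and Zhang [15].

## 2. Envelopes give contraction

Write

$$L_g(x)=\prod_{i=1}^n g(x_i),\qquad m(x)=\int L_g(x)\,d\Pi,\qquad \mathcal X=[n^{-2},1-n^{-2}]^n .$$

The posterior has density $L_g/m$ with respect to the prior. For all priors in this paper $0<m<\infty$, because $\beta_0\le g_{\beta,Q}(y)\le 1/y$.

Call a measurable function $D\ge1$ of the parameter an *envelope* if

$$L_g(x)\le D\,m(x)\qquad\text{for every parameter value and every }x\in\mathcal X.$$

An envelope may depend on $n$, but not on $x$.

**Lemma 1.** *Let $D$ be an envelope and let $0<g_0\le B$. Let $g_*>0$ be a density in the model, let $D_*$ be the value of $D$ at its parameter, and put $\chi^2=\int(g_0-g_*)^2/g_*$. Then for $0<s\le\frac12$ and $\epsilon>0$,*

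$$E_0\,\Pi\big(h(g,g_0)\ge\epsilon\mid X\big)\le\frac{2B+1}{n}+nD_*\,e^{n\chi^2-sn\epsilon^2}\int D^s\,d\Pi .$$

*Proof.* We have $E_0[L_{g_0}/L_{g_*}]=(1+\chi^2)^n\le e^{n\chi^2}$. By a union bound and Markov's inequality, the event

$$\{X\in\mathcal X\}\cap\{L_{g_0}\le ne^{n\chi^2}L_{g_*}\}$$

fails with probability at most $(2B+1)/n$.

On this event, the envelope inequality at $g_*$ gives $L_{g_0}\le Km$, where $K=nD_*e^{n\chi^2}\ge1$. The envelope inequality at $g$ then gives

$$\frac{L_g}{m}\le D^s\Big(\frac{L_g}{m}\Big)^{1-s}\le KD^s\Big(\frac{L_g}{L_{g_0}}\Big)^{1-s}. \tag{1}$$

By the weighted AM–GM inequality, $g^{1-s}g_0^s\le(1-2s)g+2s\sqrt{gg_0}$. The right side has integral $1-sh^2(g,g_0)$. Hence

$$E_0\big[(L_g/L_{g_0})^{1-s}\big]\le e^{-snh^2(g,g_0)}.$$

Integrate (1) against $\Pi$ over $\{h(g,g_0)\ge\epsilon\}$ and take expectations. ∎

## 3. An envelope for the Dirichlet process mixture

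Let $W$ have the Dirichlet distribution with positive parameters $\alpha_1,\dots,\alpha_d$, and put $A=\sum_l\alpha_l$. For real $r_l\ge0$ with sum $r$, the Dirichlet moment formula is

$$E\prod_l W_l^{r_l}=\frac{\Gamma(A)}{\Gamma(A+r)}\prod_l\frac{\Gamma(\alpha_l+r_l)}{\Gamma(\alpha_l)}. \tag{2}$$

**Lemma 2.** *If $F$ is a polynomial of degree at most $n$ with nonnegative coefficients and $p$ is a probability vector, then*

$$F(p)\le(n+1)^A\prod_l\Big(1+\frac{np_l}{\alpha_l}\Big)\;E\,F(W).$$

*Proof.* By linearity, take $F(w)=\prod_l w_l^{r_l}$, of degree $r\le n$. Let $S=\{l:r_l\ge1\}$.

For $i\ge1$ we have $1+(A-1)/i\le(1+1/i)^A$. This is trivial for $A\le1$ and follows from Bernoulli's inequality for $A>1$. Multiplying over $i\le r$ gives $\Gamma(A+r)/\Gamma(A)\le r!\,(n+1)^A$. So by (2),

$$E\,F(W)\ge\frac{1}{r!\,(n+1)^A}\prod_{l\in S}\alpha_l\,(r_l-1)!\,.$$

A multinomial probability is at most one, so

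$$(r-|S|)!\prod_{l\in S}\frac{p_l^{r_l-1}}{(r_l-1)!}\le1.$$

Since $r!\le n^{|S|}(r-|S|)!$, it follows that

$$F(p)\le\frac1{r!}\prod_{l\in S}np_l\,(r_l-1)!\,.$$

Therefore $F(p)/E\,F(W)\le(n+1)^A\prod_{l\in S}(np_l/\alpha_l)$. ∎

Now split $(0,1]$ into $d=n^3$ cells $I_l=((l-1)/d,\,l/d]$.

**Lemma 3.** *There is $b\ge1$, depending only on $a$, $c_0$, $\tau$ and positive lower and upper bounds for the $a_j$, such that*

$$D(Q)=n^{bk}\prod_{l=1}^{d}\big(1+n^bQ(I_l)\big)$$

*is an envelope. Moreover, for $0<s\le\frac12$ there is $C_s$, depending only on $s$ and $a$, such that*

$$\int D^s\,d\Pi\le n^{bks}\exp(C_s\,n^{bs}). \tag{3}$$

*Proof. Moving an atom to the next cell.* Let $l^+=\min(l+1,d)$ and $\phi_l(y)=\inf_{\theta\in I_l}\psi_k(y,\theta)$. We claim that

$$\psi_k(y,t)\le(1+2/n)^k\,\phi_{l^+}(y)\qquad\text{for }t\in I_l,\ \ n^{-2}\le y\le1-n^{-2}. \tag{4}$$

We may assume $t>y$. Let $\theta\in I_{l^+}$.

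- If $\theta\ge t$, then $\psi_k(y,t)/\psi_k(y,\theta)\le t^{-1}\theta\le1+2/n$, because $\theta-t\le2n^{-3}$ and $t>n^{-2}$.
- If $\theta<t$, both points lie in the last cell, so $t-\theta\le n^{-3}$ and $\theta-y\ge n^{-2}/2$. The ratio is then at most $((t-y)/(\theta-y))^{k-1}\le(1+2/n)^{k-1}$.

This proves (4).

*The envelope.* Fix $x\in\mathcal X$ and define

$$F(\beta,w)=\prod_{i=1}^n\Big[\sum_{j<k}\beta_j\psi_{j+1}(x_i,1)+\beta_k\sum_l w_l\phi_l(x_i)\Big].$$

This polynomial has nonnegative coefficients and degree at most $n$ in each of the vectors $\beta$ and $w$.

Draw $(\tilde\beta,\tilde Q)$ from the prior and put $W_l=\tilde Q(I_l)$. Then $W$ is independent of $\tilde\beta$ and is Dirichlet with parameters $\alpha_l=aH(I_l)\ge ac_0n^{-3\tau}$, whose sum is $a$. By the definition of $\phi_l$,

$$m(x)\ge E\,F(\tilde\beta,W).$$

Now take any $g=g_{\beta,Q}$. Put $q_l=Q(I_l)$, and let $p=(0,q_1,\dots,q_{d-2},q_{d-1}+q_d)$ be the vector of shifted cell masses. By (4),

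$$L_g(x)\le e^{2k}F(\beta,p).$$

Apply Lemma 2 first in $w$ and then in $\beta$. This gives

$$L_g(x)\le\Big[e^{2k}(n+1)^{a+\sum_j a_j}\prod_{j=0}^k\Big(1+\frac n{a_j}\Big)\Big]\prod_l\Big(1+\frac{np_l}{\alpha_l}\Big)\,m(x).$$

Choose $b$ so that, for all $n\ge3$, the bracket is at most $n^{bk}$ and every $n/\alpha_l$ is at most $n^b$. Since $1+u+v\le(1+u)(1+v)$ for $u,v\ge0$, the product over $l$ is at most $\prod_l(1+n^bq_l)$. So $D$ is an envelope.

*The moment.* Let $\kappa=\max_{0\le\alpha\le a}\Gamma(\alpha+s)/\Gamma(\alpha+1)$, so that $\Gamma(\alpha_l+s)/\Gamma(\alpha_l)\le\kappa\alpha_l$. Since $\Gamma\ge\frac12$ on $(0,\infty)$, formula (2) gives, for every set $S$ of indices,

$$E\prod_{l\in S}W_l^s\le2\Gamma(a)\prod_{l\in S}\kappa\alpha_l .$$

Use $(1+u)^s\le1+u^s$ and expand the product:

$$E\prod_l(1+n^bW_l)^s\le E\prod_l(1+n^{bs}W_l^s)\le2\Gamma(a)\prod_l(1+\kappa n^{bs}\alpha_l)\le2\Gamma(a)\,e^{a\kappa n^{bs}}.$$

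This proves (3). ∎

## 4. Approximation by a finite mixture

We use Carathéodory's theorem in the following form. For a finite positive measure on a compact interval and $k$ continuous functions, there is a positive measure on at most $k+1$ points of the interval with the same total mass and the same $k$ integrals. This holds because the normalized vector of integrals lies in the convex hull of a compact curve in $\mathbb R^k$.

**Lemma 4.** *Let $g_0=g_{\beta^0,Q_0}\le B$ and let $N\ge1$ be an integer. There is a probability measure $Q_*$ on at most $2(k+2)N$ points of $(0,1]$ such that $g_*=g_{\beta^0,Q_*}$ satisfies*

$$\|g_0-g_*\|_2\le B\,(2k/N)^k .$$

*Proof.* Let $d\mu=\beta^0_k\,k\theta^{-1}dQ_0$. Letting $y\downarrow0$ in the formula for $g_0(y)$ shows that $\mu$ has total mass at most $B$.

Cut $(0,1]$ at the points $(i/N)^{2k}$, $1\le i\le N$, and at the quantiles of $\mu$ of orders $i/N$, $1\le i<N$. There are at most $2N$ cut points, and they leave at most $2N$ open intervals. Each such interval $U=(u,v)$ satisfies

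$$\mu(U)\le\frac BN,\qquad 1-\frac uv\le2k\Big(1-\Big(\frac uv\Big)^{1/(2k)}\Big)\le\frac{2k}{N\,v^{1/(2k)}}. \tag{5}$$

Construct $Q_*$ from $Q_0$ as follows.

- Keep the masses at the cut points.
- Move the mass of the leftmost interval to its right endpoint.
- On every other interval $U$, replace $Q_0|_U$ by a measure on at most $k+1$ points of $\overline U$ with the same integrals of $1,\theta^{-1},\dots,\theta^{-k}$.

Each replacement preserves mass and does not increase the integral of $\theta^{-1}$. There are at most $2N+2N(k+1)$ atoms.

Let $y\in U=(u,v)$, and compare the contributions of the pieces to $g_0(y)$ and to $g_*(y)$. Intervals to the left of $U$ contribute zero to both. Intervals to the right contribute equally, because on their closures $\psi_k(y,\theta)$ is a linear combination of $\theta^{-1},\dots,\theta^{-k}$. The interval $U$ itself contributes to each a number between $0$ and $\mu(U)(1-u/v)^{k-1}$. By (5) and $v>y$,

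$$|g_0(y)-g_*(y)|\le B\,(2k)^{k-1}N^{-k}\,y^{-(k-1)/(2k)}.$$

Square and integrate, using $\int_0^1y^{-(k-1)/k}\,dy=k$. ∎

## 5. Proof of Theorem 1

Take $D$ from Lemma 3 and $g_*$ from Lemma 4, with

$$N=\big\lceil(n/\log n)^{1/(2k+1)}\big\rceil,\qquad s=\frac1{(2k+1)b}.$$

Each of $\log n$, $N\log n$, $nN^{-2k}$ and $n^{bs}$ is at most $2n\epsilon_n^2$. The three quantities in Lemma 1 are bounded as follows.

- Since $g_*\ge\beta^0_0$, we have $n\chi^2\le nB^2(2k/N)^{2k}/\beta^0_0=O(n\epsilon_n^2)$.
- Since $Q_*$ charges at most $2(k+2)N$ cells, $\log D_*=O(N\log n)=O(n\epsilon_n^2)$.
- By (3), $\log\int D^s\,d\Pi=O(n\epsilon_n^2)$.

So there is a constant $C$, depending only on $k$, $B$, $\beta^0_0$ and the prior, such that

$$E_0\,\Pi\big(h(g,g_0)\ge M\epsilon_n\mid X\big)\le\frac{2B+1}n+e^{(C-sM^2)\,n\epsilon_n^2}.$$

For $M^2=(C+1)/s$, the last term is at most $1/n$. ∎

## 6. Finite mixture priors and unknown k

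The proof of the main theorem is complete. This section derives the companion results [1, Theorems 3.2 and 4.1]. Only the envelope changes.

The *finite mixture prior* takes $Q=\sum_{j\le J}w_j\delta_{\theta_j}$, where $\Pi(J)=(n^c-1)n^{-cJ}$ for $J\ge1$. Given $J$, the $\theta_j$ are i.i.d. from $H$, and $w$ is an independent Dirichlet vector. Its parameters are left unspecified in [1]; we assume that they lie between two fixed positive numbers. We allow any $c>0$, whereas [1] requires $c$ to be large.

For *unknown $k$*, we assume as in [1] that all the $a_j$ lie between two fixed positive numbers. The prior $\pi$ on $k$ is of one of two types, which include those of [1]:

- (K1) $\pi$ is fixed and $0<\pi(k)\le C_1k^{-\gamma k}$, for some $C_1,\gamma>0$.
- (K2) $\pi(k)=(n^r-1)n^{-rk}$, for some $r>0$.

**Theorem 2.** *Assume (C2), and let $g_0$ be as in Theorem 1, with order $k_0$. Give $Q$ either the Dirichlet process prior or the finite mixture prior. Let $k$ either equal $k_0$ or have a prior of type (K1) or (K2). Then the conclusion of Theorem 1 holds with $\epsilon_n=(n/\log n)^{-k_0/(2k_0+1)}$.*

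*Proof. Finite mixtures.* Fix $k$, $\beta$ and $Q=\sum_{j\le J}p_j\delta_{t_j}$, with $t_j\in I_{l_j}$. Consider the prior event that there are $J$ atoms and that the $j$th lies in $I_{l_j^+}$ for every $j$. Its probability is at least

$$\eta=(3^c-1)(c_0n^{-c-3\tau})^J.$$

Define $F$ as in Lemma 3, with $\sum_{j\le J}w_j\phi_{l_j^+}$ in place of $\sum_lw_l\phi_l$. Let $W$ be the prior weight vector given $J$. On $\mathcal X$ we have $m\ge\eta\,E\,F(\tilde\beta,W)$, and $L_g\le e^{2k}F(\beta,p)$ by (4).

Two applications of Lemma 2 show that $D=n^{b(k+J)}$ is an envelope, for some $b$ independent of $n$, $k$ and $J$. If $bs\le c/2$, then

$$\int D^s\,d\Pi\le n^{bks+c}\sum_{J\ge1}n^{-cJ/2}=O(n^{bks+c}). \tag{6}$$

So (3) holds for all small $s$, with a constant independent of $k$ and $n$. Also $\log D_*=O(N\log n)$. The argument of Section 5 applies, after decreasing $s$ if necessary.

*Unknown $k$.* Let $m_k$ and $D_k$ be the marginal likelihood and the envelope for order $k$, under either prior on $Q$. Since $m\ge\pi(k)m_k$, the function $D=D_k/\pi(k)$ is an envelope. Take $g_*$ from Lemma 4 with order $k_0$. The factor $1/\pi(k_0)$ adds only $O(\log n)$ to $\log D_*$. By (3) and $\pi(k)^{1-s}\le\pi(k)^{1/2}$,

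$$\int D^s\,d\Pi\le e^{C_sn^{bs}}\,T,\qquad T=\sum_{k\ge1}\pi(k)^{1/2}n^{bks}.$$

Under (K2), if $bs\le r/4$, summing the geometric series gives $\log T=O(\log n)$.

Under (K1), put $k_1=(2n^{bs})^{2/\gamma}$. Each term with $k\ge k_1$ is at most $\sqrt{C_1}\,2^{-k}$, and the other terms sum to at most $k_1n^{bsk_1}$. Hence $\log T=O(n^{2bs/\gamma}\log n)$.

In both cases $\log\int D^s\,d\Pi=O(n\epsilon_n^2)$ for a sufficiently small fixed $s$. Lemma 1 finishes the proof as in Section 5. ∎

**Remark.** Suppose that $Q_0$ is supported on $J_0$ points. Use the finite mixture prior, with $k$ known or of type (K2), and take $g_*=g_0$ in Lemma 1. Then $\chi^2=0$. By (6) and the bound on $T$, both $\log D_*$ and $\log\int D^s\,d\Pi$ are $O((k_0+J_0)\log n)$. So, under the hypotheses of Theorem 2, the rate improves to $\sqrt{(k_0+J_0)(\log n)/n}$. This is the nearly parametric rate of [1, Theorems 3.3 and 4.2].
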